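\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Qlb}{\overline{\mathbb{Q}}_\ell}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\Hck}{\mathcal{H}\mathrm{ck}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\Zhu}{\mathrm{Zhu}}
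\newcommand{\fus}{\times^{\mathrm{fus}}}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Lie}{Lie}

\title{\Large Uniqueness of monoidal structures on the integral and derived Satake categories in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bando showed that, for perverse sheaves with $\Qlb$-coefficients, the geometric Satake equivalence of Zhu agrees with that of Fargues and Scholze.
We extend this comparison to integral and torsion coefficients and turn it into a uniqueness theorem on the derived category.
For every reductive group and every $\ell\neq p$, global cohomology on the derived Satake category over $\ZZ_\ell$ has exactly one natural product compatible with units and cup products.
This product is given by fusion, and it extends Zhu's.
We also classify the normalized commutativity constraints on the Satake category.
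There is only one, except when $\ell=2$, the coefficients are torsion, and the group has a direct factor $\mathrm{Sp}_{2n}$.
\end{abstract}

\section{Introduction}
There are two approaches to the geometric Satake equivalence for a $p$-adic group.
Zhu \cite{Zhu} works on the Witt vector affine Grassmannian, and Yu \cite{Yu} extends his result to the coefficients $\ZZ_\ell$ and $\FF_\ell$.
Fargues and Scholze \cite{FS} work on the Fargues--Fontaine curve, where a fusion product is available, and their equivalence specializes to the Witt vector affine Grassmannian (\cite[Remark I.2.14]{FS}, \cite{Ba1}).
To carry results from one setting to the other, one has to know that the constructions agree.

Let $E$ be a finite extension of $\mathbb{Q}_p$, let $k$ be an algebraic closure of its residue field, and let $G$ be a connected reductive group over $\cO_E$.
Fix a prime $\ell\neq p$.
The coefficient ring $\Lambda$ is $\Qlb$, a finite extension $L$ of $\mathbb{Q}_\ell$, the ring $\cO_L$, or a nonzero quotient of $\cO_L$.
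Let $\Gr$ be the Witt vector affine Grassmannian of $G$ over $k$.
We write $\cD_\Lambda$ for its $L^+G$-equivariant derived category, with the convolution $\star$, and $\Sat_\Lambda\subset\cD_\Lambda$ for the category of flat perverse sheaves.
Put $H^i(A):=H^i(\Gr,A)$ and $F:=\bigoplus_iH^i$.

Both equivalences $\Sat_\Lambda\simeq\Rep(\hG,\Lambda)$ arise by Tannakian reconstruction from an isomorphism
\[
\phi\colon F(A)\otimes F(B)\xrightarrow{\sim}F(A\star B).
\]
Zhu's isomorphism $\phi^{\Zhu}$ comes from equivariant cohomology, and the isomorphism $\phi^{\FS}$ of Fargues--Scholze comes from fusion.
Bando \cite[Theorem 1.1]{Ba2} proved that they coincide on $\Sat_{\Qlb}$.
His proof uses that $\Sat_{\Qlb}$ is semisimple and that all cohomology classes are equivariant.
Both properties fail in general for integral coefficients, and both fail on the derived category.

We show that the fusion structure is characterized by conditions that only involve the Witt vector affine Grassmannian.
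The group $H^*(A\star B)$ is the cohomology of a complex on the twisted product $\Gr\,\widetilde\times\,\Gr$, so there is a cup product
\[
H^0(A\star B)\times H^0(A'\star B')\to H^0\big((A\otimes A')\star(B\otimes B')\big).
\]

\begin{defi}\label{def:cross}
A \emph{cross product} on $\cD_\Lambda$ is a family of maps
\[
H^0(A)\times H^0(B)\to H^0(A\star B),\qquad (x,y)\mapsto x\times y,
\]
natural in $A,B\in\cD_\Lambda$, such that $1\times1=1$ when $A$ and $B$ are the constant sheaves $\Lambda$ on finite unions of Schubert varieties.
It is \emph{multiplicative} if
\[
(x\cup x')\times(y\cup y')=(x\times y)\cup(x'\times y').
\]
\end{defi}

A cross product is automatically bilinear (\S\ref{ssc:universal}).
Applied to shifts, it gives a map $F(A)\otimes F(B)\to F(A\star B)$.

Let $K$ be the compact connected Lie group with the same root datum as $G$.
We call $\ell$ a \emph{torsion prime} of $G$ if $H^*(K,\ZZ)$ has $\ell$-torsion.
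Consider the condition
\begin{equation}\label{eqn:good}
\text{$\Lambda$ is flat over $\ZZ_\ell$, or $\ell$ is not a torsion prime of $G$.}
\end{equation}
Our main theorem is as follows.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item[(i)] For every $\Lambda$, fusion defines a multiplicative cross product $\fus$ on $\cD_\Lambda$, compatible with extension of scalars.
It makes
\[
R\Gamma(\Gr,-)\colon(\cD_\Lambda,\star)\to(D(\Lambda),\otimes^{\mathbb L})
\]
a monoidal functor, and it restricts to $\phi^{\FS}$ on $\Sat_\Lambda$.
\item[(ii)] Assume \eqref{eqn:good}.
Then $\fus$ is the only multiplicative cross product on $\cD_\Lambda$, and every cross product, multiplicative or not, agrees with it on $\Sat_\Lambda$.
\item[(iii)] The isomorphism $\phi^{\Zhu}$ is defined over $\ZZ_\ell$.
For every $\Lambda$, it extends by change of scalars to a unique natural isomorphism on $\Sat_\Lambda$, which equals $\phi^{\FS}$.
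Hence the two constructions give the same symmetric monoidal structure on $\Sat_\Lambda$, the same Tannakian group and the same equivalence.
\end{enumerate}
\end{thm}

The ring $\ZZ_\ell$ satisfies \eqref{eqn:good}.
So, with no hypothesis on $G$ or $\ell$, there is exactly one family of multiplicative cross products compatible with extension of scalars.
For a single torsion ring, the assumption in (ii) cannot be omitted (Proposition \ref{prop:sharp}).

The case $\Lambda=\Qlb$ of (iii) is Bando's theorem, which we do not use.
Yu's monoidal structures over $\ZZ_\ell$ and $\FF_\ell$ are compatible with Zhu's under change of scalars \cite[\S\S6--7]{Yu}.
Thus (iii) gives the comparison with \cite{Yu} that was left open in the introduction of \cite{Ba1}.

One may ask whether the commutativity constraint $c^{\FS}$ of Fargues--Scholze is already determined by the monoidal category $(\Sat_\Lambda,\star)$.
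A normalization is needed, since a constraint can be multiplied by a bicharacter of $\pi_1(G)$.
We call a braiding $c$ of $(\Sat_\Lambda,\star)$ \emph{normalized} if, for all $A$ supported on a Schubert variety $\Gr_{\leq\lambda}$ and $B$ supported on $\Gr_{\leq\mu}$, the morphisms $c_{A,B}$ and $c^{\FS}_{A,B}$ agree on the open cell $\Gr_{\lambda+\mu}$.

\begin{thm}\label{thm:braid}
Let $m$ be the number of direct factors of $G_{\overline E}$ of the form $\mathrm{Sp}_{2n}$ with $n\geq1$.
\begin{enumerate}
\item[(i)] For every $\Lambda$, there is a bijection $t\mapsto c_t$ from $\{t\in\Lambda^m\mid 2t=0\}$ to the set of normalized braidings of $(\Sat_\Lambda,\star)$, with $c_0=c^{\FS}$.
All the $c_t$ are symmetric.
\item[(ii)] If $t\neq0$, then $c_t$ does not extend to a natural transformation on $\cD_\Lambda$ compatible with shifts.
\item[(iii)] If $\Lambda$ is a domain, then every braiding is the product of a normalized braiding and a bicharacter $\pi_1(G)\times\pi_1(G)\to\Lambda^\times$.
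\end{enumerate}
\end{thm}

So $c^{\FS}$ fails to be the only normalized braiding exactly when $\ell=2$, $\Lambda$ is torsion and $m>0$.
We do not classify commutativity constraints on $\cD_\Lambda$ itself, nor the non-normalized braidings over non-reduced rings.

The key to Theorem \ref{thm:main} is Lemma \ref{lemm:key}.
By the Yoneda lemma, a multiplicative cross product is a group-like element in the fiberwise homology of a torsor over $\Gr\,\widetilde\times\,\Gr$.
This space has only even cohomology, so the leading term of the difference of two such elements consists of primitive homology classes of even degree of $K\times K$.
A theorem of Browder \cite{Br} on finite $H$-spaces excludes such classes over $\ZZ_\ell$, even at torsion primes.

We take two ideas from \cite{Ba2}: the use of Drinfeld's lemma to obtain constant sheaves on $(\Spd C)^2$, and the comparison of two structures on equivariant classes.
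Among later works, \cite{ALRR} and \cite{vdH} prove integral Satake equivalences for ramified groups, \cite{Ba3} and \cite{BC} compare Hecke categories in equal and mixed characteristic, and \cite{Ba4} uses \cite{Ba2} in the derived Satake equivalence over $\Qlb$.
To our knowledge, the uniqueness statements above do not appear there.
In characteristic zero, Theorem \ref{thm:braid} is essentially known from the study of invariant $2$-cocycles \cite{NT}, \cite{EG}.
Over a field we follow the method of \cite{Da} and \cite{EG}, and the subgroup schemes responsible for the exceptions are those studied by Vasiu \cite{Va}.

\section{Notation}
\subsection{Notation on categories}
Put $\Hck:=[L^+G\backslash\Gr]$.
A \emph{bounded subset} of $\Gr$ is a finite union of Schubert varieties.
The group $L^+G$ acts on a bounded subset through a truncated loop group $L^hG$, which is an extension of the perfection of $G_k$ by a connected unipotent group.
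The category $\cD_\Lambda$ consists of the constructible complexes of finite Tor-dimension on $\Hck$ with bounded support.
As in \cite{Ba2}, we obtain $\cD_L$ from $\cD_{\cO_L}$ by inverting $\ell$, and $\cD_{\Qlb}$ is the colimit of the $\cD_L$.
Tensor products of complexes are derived.

For a bounded subset $X$, let $\Lambda_X\in\cD_\Lambda$ be the constant sheaf on $X$.
If $A$ is supported on $X$, then
\[
H^i_G(A):=H^i(\Hck,A)=\Hom(\Lambda_X,A[i]).
\]
We write $\overline x\in H^i(A)$ for the image of $x\in H^i_G(A)$, and call such classes \emph{equivariant}.

Let $\Gr^{(r)}$ be the $r$-fold twisted product of $\Gr$, and let $q_i\colon\Gr^{(r)}\to\Hck$ record the $i$-th modification.
Then
\[
H^*(A_1\star\dots\star A_r)=H^*(\Gr^{(r)},q_1^*A_1\otimes\dots\otimes q_r^*A_r).
\]
We define (multiplicative) \emph{$r$-fold cross products}
\[
H^0(A_1)\times\dots\times H^0(A_r)\to H^0(A_1\star\dots\star A_r)
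\]
as in Definition \ref{def:cross}, using the cup product on $\Gr^{(r)}$.

\subsection{Notation on geometric Satake}\label{ssc:satake}
Let $C$ be the completion of $\overline E$.
Products of v-sheaves are taken over $\Spd k$.
We regard objects of $\cD_\Lambda$ as universally locally acyclic (ULA) complexes on the Hecke stack over $\Spd k$, see \cite[\S27]{Sch} and \cite[\S6, Appendix A]{AGLR}.
By \cite[Corollary VI.6.7]{FS}, restriction from $\Spd\cO_C$ to $\Spd k$ and to $\Spd C$ gives equivalences between the categories of ULA complexes on the Hecke stacks.
We write $A_{\cO_C}$ and $A_C$ for the complexes corresponding to $A\in\cD_\Lambda$.

We use the geometric Satake equivalence in the following form (\cite[\S VI]{FS}, \cite{Ba1}).
Let $\Rep(\hG,\Lambda)$ be the category of representations of $\hG$ on finite free $\Lambda$-modules.
There is a symmetric monoidal equivalence
\[
(\Sat_\Lambda,\star,c^{\FS})\simeq\Rep(\hG,\Lambda),
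\]
compatible with extension of scalars, under which $(F,\phi^{\FS})$ becomes the forgetful functor.
Suppose that $A$ corresponds to $V$.
The weight space $V_\nu$ lies in $H^{\langle2\rho,\nu\rangle}(A)$.
In particular, $F(A)$ lies in degrees of one parity if $A$ is supported on one component of $\Gr$.
The sheaf $A$ is supported on $\Gr_{\leq\lambda}$ if and only if all weights of $V$ are $\leq\lambda$, and then $V_\lambda$ is functorially the stalk of $A$ on $\Gr_\lambda$, up to shift.
We recall the definitions of $\phi^{\Zhu}$ and $\phi^{\FS}$ in \S\ref{sec:two}.

The coordinate ring $\cO(\hG_{\ZZ_\ell})$ is a filtered union of subrepresentations of finite rank which are direct summands as modules.
Embedding $V^*$ into $V^*\otimes\cO(\hG_\Lambda)$ by the coaction and dualizing, we see that every $V\in\Rep(\hG,\Lambda)$ is a quotient of a representation defined over $\ZZ_\ell$.

\section{Plan of paper}
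Theorem \ref{thm:main} rests on three statements.
\begin{enumerate}
\item[(1)] Under \eqref{eqn:good}, there is at most one multiplicative $r$-fold cross product.
\item[(2)] Every cross product is given by Zhu's formula on equivariant classes.
\item[(3)] Fusion gives a multiplicative cross product which extends $\phi^{\FS}$.
\end{enumerate}
We prove (1) in \S\ref{sec:prel}, and (2) and (3) in \S\ref{sec:two}.
Only (3) involves diamonds.
The unit and associativity axioms will follow from (1) with $r=1$ and $r=3$.
In \S\ref{sec:braid} we prove Theorem \ref{thm:braid}, first over fields and then by deformation.

\section{Preliminaries}\label{sec:prel}
\subsection{Primitive homology classes}
Let $J$ be the perfection of a connected affine algebraic group over $k$.
Let $C_*(J)$ be the dual of $R\Gamma(J,\Lambda)$, with homology $H_*(J,\Lambda)$.
A class of positive degree is \emph{primitive} if it is killed by
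\[
\overline\Delta:=\Delta_*-i_{1*}-i_{2*}\colon H_n(J,\Lambda)\to H_n(J\times J,\Lambda),
\]
where $\Delta$ is the diagonal and $i_1,i_2$ are the inclusions of the factors.
We use the same terminology for Lie groups.

Let $K'$ be a compact connected Lie group, and let $(E^s,d^s)_{s\geq1}$ be its homology Bockstein spectral sequence modulo $\ell$.
It satisfies the K\"unneth formula, so each $E^s$ is a Hopf algebra.
The natural map from $H:=H_*(K',\ZZ_{(\ell)})$ to $E^s$ takes values in the cycles, and its kernel is $\ell H+H[\ell^{s-1}]$.
We use the following consequence of Browder's theorem on infinite implications (\cite[\S6]{Br}, see also \cite[Chapter 10]{Mc}), which holds for every connected finite $H$-space:
\begin{equation}\label{eqn:browder}
\text{a nonzero primitive element of even degree in $E^s$ is not in $d^s(E^s)$.}
\end{equation}

\begin{lemm}\label{lemm:prim}
Assume \eqref{eqn:good}, and let $J=(L^hG)^r$.
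For even $n>0$, the module $H_n(J,\Lambda)$ has no nonzero primitive element.
\end{lemm}
\begin{proof}
Put $K':=K^r$.
The unipotent radical does not affect homology.
So the comparison theorem for reductive groups \cite{FP} identifies the homology of $J$ and $J\times J$ with that of $K'$ and $K'\times K'$, compatibly with $\overline\Delta$.

Suppose that $\ell$ is not a torsion prime.
Then $H^*(K',\Lambda)$ is an exterior algebra on generators of odd degree \cite{Bo}, and $H_*(K',\Lambda)$ is its dual.
A primitive class pairs to zero with decomposable classes, and all classes of degree $n$ are decomposable.
This proves the claim.
The same argument applies to rational coefficients for every $K'$.

Suppose that $\Lambda$ is flat over $\ZZ_\ell$.
By flat base change, it suffices to treat $H=H_*(K',\ZZ_{(\ell)})$.
Let $a\in H$ be nonzero and primitive of degree $n$.
It is torsion, by the rational case.
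Write $a=\ell^jb$ with $j$ maximal.
Then $b\notin\ell H+H[\ell^j]$, so $b$ has nonzero image in $E^{j+1}$.
Since $b$ is torsion, there is a largest $s\geq j+1$ for which its image $b_s\in E^s$ is nonzero, and this $b_s$ lies in $d^s(E^s)$.
On the other hand $\ell^j\overline\Delta(b)=0$, so $\overline\Delta(b)$ maps to zero in $E^s\otimes E^s$.
Thus $b_s$ is primitive, which contradicts \eqref{eqn:browder}.
\end{proof}

\subsection{Group-like elements in the homology of a torsor}
Let $f\colon\cT\to Z$ be a $J$-torsor.
Since $f$ is perfectly smooth, $f^*$ has a left adjoint $f_\natural=Rf_!(-\otimes Rf^!\Lambda)$, which satisfies base change and the K\"unneth formula.
Put $Q:=f_\natural\Lambda$.
Its stalks are the homology complexes of the fibers of $f$.
The counit of the adjunction and the diagonal $\cT\to\cT\times_Z\cT$ give morphisms
\[
\varepsilon\colon Q\to\Lambda,\qquad \delta\colon Q\to Q\otimes Q.
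\]
We call $u\in H^0(Z,Q)$ \emph{group-like} if $\varepsilon(u)=1$ and $\delta(u)=u\cup u$.

\begin{lemm}\label{lemm:key}
Let $Z$ be the perfection of a proper $k$-scheme such that $H^*(Z,\Lambda)$ is free and lies in even degrees.
Assume that $H_n(J,\Lambda)$ has no nonzero primitive element for even $n>0$.
Then $H^0(Z,Q)$ has at most one group-like element.
\end{lemm}
\begin{proof}
We may assume that $Z$ is connected.
Let $u,u'$ be group-like, and regard them as morphisms $\Lambda\to Q$.
The fibers of $f$ are connected, so at every geometric point both $u$ and $u'$ are the class of a point of the fiber.
It follows that the morphism
\[
C_*(J)\xrightarrow{1\otimes u}C_*(J)\otimes Q\xrightarrow{\text{action}}Q
\]
of complexes on $Z$ is an isomorphism on stalks.
Hence $Q$ and $Q\otimes Q$ are constant complexes.

For a bounded constant complex $M$ on $Z$, we have $R\Gamma(Z,M)=R\Gamma(Z,\Lambda)\otimes M$, and $R\Gamma(Z,\Lambda)$ is a sum of shifts of free modules.
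Therefore the groups
\[
\Fil^n(M):=H^0(Z,\tau^{\leq-n}M)
\]
inject into $H^0(Z,M)$, they vanish for large $n$, and the graded pieces are
\begin{equation}\label{eqn:gr}
\gr^n(M)=H^n(Z,\mathcal H^{-n}M)=H^n(Z,\Lambda)\otimes H^{-n}(M).
\end{equation}
As they are defined by truncation, the filtration and the first equality in \eqref{eqn:gr} are functorial for all morphisms of complexes on $Z$, constant or not.

Put $d:=u'-u$, and consider
\[
\theta:=\delta-1\otimes u'-u\otimes1\colon Q\to Q\otimes Q.
\]
Then
\[
\theta(d)=u'\cup u'-u\cup u-(u'-u)\cup u'-u\cup(u'-u)=0.
\]
We show by induction that $d\in\Fil^n(Q)$ for all $n\geq1$.
For $n=1$ this holds because $\varepsilon(d)=0$, the complex $Q$ lies in degrees $\leq0$, and $\varepsilon$ identifies $\mathcal H^0Q$ with $\Lambda$.
Suppose that $d\in\Fil^n(Q)$.
If $n$ is odd, then $\gr^n(Q)=0$.
If $n$ is even, then $\mathcal H^{-n}(\theta)$ is a map of constant sheaves whose stalk is the injective map $\overline\Delta$.
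Since $H^n(Z,\Lambda)$ is free, $\gr^n(\theta)$ is injective.
In both cases $d\in\Fil^{n+1}(Q)$.
Hence $d=0$.
\end{proof}

\subsection{The universal cohomology class}\label{ssc:universal}
Let $X$ be a bounded subset on which $L^+G$ acts through $L^hG$.
Let $p_X\colon X\to[L^hG\backslash X]$ be the projection, and put
\[
P_X:=(p_X)_\natural\Lambda\in\cD_\Lambda.
\]
Let $\xi_X\in H^0(P_X)$ be the unit of the adjunction.
For $A$ supported on $X$, evaluation at $\xi_X$ gives
\begin{equation}\label{eqn:corep}
R\Hom(P_X,A)\cong R\Gamma(\Gr,A).
\end{equation}
The pair $(P_X,\xi_X)$ is therefore independent of $h$.
It is compatible with restriction to smaller bounded subsets and with extension of scalars.
Under \eqref{eqn:corep}, the morphism $\varepsilon\colon P_X\to\Lambda_X$ corresponds to $1$, and $\delta\colon P_X\to P_X\otimes P_X$ corresponds to $\xi_X\cup\xi_X$.

Let $X^{(r)}\subset\Gr^{(r)}$ be the $r$-fold twisted product of $X$.
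The complex
\[
Q_X:=q_1^*P_X\otimes\dots\otimes q_r^*P_X
\]
on $X^{(r)}$ equals $f_\natural\Lambda$, where $f$ is the $(L^hG)^r$-torsor obtained by pulling back $p_X$ along $q_1,\dots,q_r$.

\begin{lemm}\label{lemm:yoneda}
Evaluation at $(\xi_X,\dots,\xi_X)$ is a bijection from the set of $r$-fold cross products to the set of families $u_X\in H^0(X^{(r)},Q_X)$ that are compatible with restriction and satisfy $\varepsilon(u_X)=1$.
A cross product is multiplicative if and only if all the $u_X$ are group-like.
\end{lemm}
\begin{proof}
We write the proof for $r=2$.
If $A$ and $B$ are supported on $X$, then $x\in H^0(A)$ and $y\in H^0(B)$ are the images of $\xi_X$ under unique morphisms $a\colon P_X\to A$ and $b\colon P_X\to B$.
Naturality forces
\[
x\times y=(a\star b)(u_X).
\]
Conversely, this formula defines a natural bilinear map for every compatible family.
We have $1\times1=\varepsilon(u_X)$.
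If $x',y'$ correspond to $a',b'$, then the two sides of the multiplicativity equation are the images of $\delta(u_X)$ and $u_X\cup u_X$ under $(a\otimes a')\star(b\otimes b')$.
This morphism is the identity when all four classes are $\xi_X$.
The lemma follows.
\end{proof}

In particular, the scalars of a cross product can be extended along any homomorphism of coefficient rings, and this preserves multiplicativity.

\begin{prop}\label{prop:unique}
Assume \eqref{eqn:good}.
For every $r\geq1$, there is at most one multiplicative $r$-fold cross product on $\cD_\Lambda$.
\end{prop}
\begin{proof}
A bounded subset $X$ is proper and is paved by Iwahori orbits, which are perfect affine spaces.
So $H^*(X,\Lambda)$ is free and even.
The map $X^{(r)}\to X^{(r-1)}$ is a fiber bundle with fiber $X$ and connected structure group, so its higher direct images are constant.
By the Leray spectral sequence, $H^*(X^{(r)},\Lambda)$ is also free and even.
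Now apply Lemmas \ref{lemm:prim}, \ref{lemm:key} and \ref{lemm:yoneda}.
\end{proof}

\section{The two monoidal structures}\label{sec:two}
\subsection{The first monoidal structure: equivariant cohomology}
For $A,B\in\Sat_{\Qlb}$, Zhu shows that $x\otimes y\mapsto q_1^*x\cup q_2^*y$ gives an isomorphism
\[
H_G^*(A)\otimes_{H^*(BG)}H_G^*(B)\cong H^*_G(A\star B).
\]
He obtains $\phi^{\Zhu}$ by reducing modulo the augmentation ideal of $H^*(BG)$, see \cite[\S2.3]{Zhu} and \cite[\S5.2]{Ba2}.
Thus
\begin{equation}\label{eqn:zhu}
\phi^{\Zhu}(\overline x\otimes\overline y)=q_1^*x\cup q_2^*y\in H^*(A\star B).
\end{equation}

\begin{prop}\label{prop:zhu}
For every $\Lambda$, every cross product on $\cD_\Lambda$ satisfies
\[
\overline x\times\overline y=q_1^*x\cup q_2^*y
\]
for $A,B\in\cD_\Lambda$, $x\in H^i_G(A)$ and $y\in H^j_G(B)$.
\end{prop}
\begin{proof}
Apply naturality for the morphisms $x\colon\Lambda_X\to A[i]$ and $y\colon\Lambda_X\to B[j]$ to the equation $1\times1=1$.
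\end{proof}

\begin{lemm}\label{lemm:formal}
Let $A\in\Sat_\Lambda$.
If $\Lambda\supset\mathbb{Q}_\ell$, or if $\ell$ is not a torsion prime of $G$, then every class in $F(A)$ is equivariant.
If $\Lambda=\cO_L$, then every class becomes equivariant after multiplication by a power of $\ell$.
\end{lemm}
\begin{proof}
We may assume that $A$ is supported on one component.
Then $F(A)$ is free and lies in degrees of one parity.
In the first two cases $H^*(BG_k,\Lambda)$ lies in even degrees (\cite{Bo}, \cite{FP}).
So the spectral sequence
\[
H^i(BG_k,\Lambda)\otimes H^j(A)\Rightarrow H^{i+j}_G(A)
\]
degenerates.
The last assertion follows by inverting $\ell$.
\end{proof}

\begin{cor}\label{cor:perverse}
Under \eqref{eqn:good}, any two cross products agree on $\Sat_\Lambda$.
For $\Lambda=\Qlb$, every cross product restricts to $\phi^{\Zhu}$.
\end{cor}
\begin{proof}
Combine Proposition \ref{prop:zhu}, Lemma \ref{lemm:formal} and \eqref{eqn:zhu}.
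For $\Lambda=\cO_L$, note that $F(A\star B)$ is torsion-free.
\end{proof}

\subsection{The second monoidal structure: fusion}\label{ssc:fusion}
In this subsection $\Lambda$ is torsion.
By \cite[Proposition VI.6.5, Corollary VI.6.6]{FS}, the constant sheaf on a union of Schubert varieties is ULA, and ULA complexes on the Hecke stack are stable under tensor products.
So the functors $A\mapsto A_{\cO_C}$ and $A\mapsto A_C$ preserve these constant sheaves and commute with tensor products and extension of scalars.
Restriction from $\Spd\cO_C$ gives isomorphisms
\begin{equation}\label{eqn:kC}
\begin{split}
H^*(A)&\cong H^*(\Gr_C,A_C),\\
H^*(A\star B)&\cong H^*(\Gr^{(2)}_C,q_1^*A_C\otimes q_2^*B_C).
\end{split}
\end{equation}
Indeed, $A_{\cO_C}$ and $A_{\cO_C}\star B_{\cO_C}$ are ULA with proper support, so their direct images on $\Spd\cO_C$ are locally constant with perfect fibers, and \cite[Corollary VI.6.7]{FS} applies to the trivial group.
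We write $x\mapsto x_C$ for the isomorphisms \eqref{eqn:kC}.
They preserve units and cup products.

Put $S:=(\Spd C)^2$.
Let $\pi\colon\Gr^{(2)}_S\to S$ be the pullback from $(\Div^1)^2$ of the convolution Grassmannian with two legs \cite[\S VI.9]{FS}.
It parametrizes a modification of the trivial $G$-bundle at the first leg, followed by a modification at the second leg.
The two modifications give maps $q_1,q_2$ to the Hecke stack over $\Spd C$.
Put
\[
\cK(A,B):=q_1^*A_C\otimes q_2^*B_C.
\]

\begin{lemm}\label{lemm:const}
For $A,B\in\cD_\Lambda$, the complex $R\pi_*\cK(A,B)$ on $S$ is constant.
For every geometric point $s$ of $S$, the restriction map
\[
\mathrm{res}_s\colon H^*(\Gr^{(2)}_S,\cK(A,B))\to H^*(\Gr^{(2)}_s,\cK(A,B))
\]
is an isomorphism.
\end{lemm}
\begin{proof}
The pullback $D(\Lambda)\to D_{\mathrm{\acute et}}(S,\Lambda)$ is fully faithful by \cite[Theorem 1.13]{Sch}.
Hence constant complexes are stable under cones and direct summands, and the second assertion follows from the first by proper base change.

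Suppose first that $A=\Lambda_X$ and $B=\Lambda_Y$, where $X$ and $Y$ are Galois-stable bounded subsets.
Then $\cK(A,B)$ is defined over $(\Div^1)^2$.
There it has proper support, and it is ULA, being locally an exterior product of ULA complexes.
So its direct image on $(\Div^1)^2$ is locally constant with perfect fibers.
By Drinfeld's lemma \cite[Proposition IV.7.3]{FS}, it comes from $[*/W_E^2]$, where $W_E$ is the Weil group.
It therefore becomes constant on $S$, as in \cite[Lemma 4.5]{Ba2}.

Taking cones and direct summands, we get the assertion for the extensions by zero of the sheaf $\Lambda$ on Schubert cells.
By the projection formula, we get it for the extensions by zero of arbitrary constant sheaves of $\Lambda$-modules on Schubert cells.
Since the stabilizers in $L^+G$ are connected, $A_C$ and $B_C$ are finite successive extensions of shifts of such sheaves.
\end{proof}

Let $\Delta\colon\Spd C\to S$ be the diagonal.
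Choose a geometric point $\eta$ of $S$ at which the two legs are disjoint.
The fiber of $\pi$ at $\Delta$ is $\Gr^{(2)}_C$.
The fiber at $\eta$ is a product of two affine Grassmannians, on which $\cK(A,B)$ is the exterior product of the pullbacks of $A_C$ and $B_C$.
For $x\in H^i(A)$ and $y\in H^j(B)$, define $x\fus y\in H^{i+j}(A\star B)$ by
\begin{equation}\label{eqn:fus}
(x\fus y)_C:=\mathrm{res}_\Delta\,\mathrm{res}_\eta^{-1}(x_C\boxtimes y_C).
\end{equation}

\begin{prop}\label{prop:fus}
Formula \eqref{eqn:fus} defines a multiplicative cross product, compatible with extension of torsion scalars.
It restricts to $\phi^{\FS}$ on $\Sat_\Lambda$.
If $\Lambda$ is a field, it gives an isomorphism $F(A)\otimes F(B)\cong F(A\star B)$ for all $A,B\in\cD_\Lambda$.
\end{prop}
\begin{proof}
The exterior product of classes of degree zero is natural, sends $(1,1)$ to $1$, and satisfies the multiplicativity equation.
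The maps \eqref{eqn:kC}, $\mathrm{res}_\Delta$ and $\mathrm{res}_\eta$ are built from pullbacks.
So they are natural and preserve units and cup products.
All these operations commute with extension of scalars.
This proves the first assertion.
The last assertion is the K\"unneth formula at $\eta$.

Let $A,B\in\Sat_\Lambda$.
We recall the definition of $\phi^{\FS}$ from \cite[\S VI.9]{FS} and \cite[\S5.3]{Ba2}.
The relative cohomology of the fusion product of $A_C$ and $B_C$ is the sheaf $\bigoplus_iR^i\pi_*\cK(A,B)$.
Where the legs are disjoint, the K\"unneth formula identifies it with the constant sheaf $F(A)\otimes F(B)$.
This identification extends uniquely to $S$, and $\phi^{\FS}$ is the stalk of the extension at $\Delta$.
Both sheaves are constant by Lemma \ref{lemm:const}.
Hence the extension sends $x\otimes y$ to the unique global section whose stalk at $\eta$ is $x_C\boxtimes y_C$.
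The stalk of this section at $\Delta$ is \eqref{eqn:fus}.
\end{proof}

\subsection{Proof of main theorem}
\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) By Proposition \ref{prop:fus} and Lemma \ref{lemm:yoneda}, fusion gives group-like elements $u_X$ over $\ZZ/\ell^n$, compatible in $X$ and $n$.
The groups $H^0(X^{(2)},Q_X)$ and $H^0(X^{(2)},Q_X\otimes Q_X)$ over $\ZZ_\ell$ are the inverse limits of the corresponding groups over $\ZZ/\ell^n$, since all cohomology groups over $\ZZ/\ell^n$ are finite.
We thus obtain a multiplicative cross product $\fus$ over $\ZZ_\ell$, and by extension of scalars one over every $\Lambda$.
For torsion $\Lambda$ it is \eqref{eqn:fus}, so it restricts to $\phi^{\FS}$.
The same holds for the other rings, because there $\phi^{\FS}$ is defined by passing to the limit and extending scalars.

By \eqref{eqn:corep}, evaluation at $u_X$ gives a natural morphism
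\begin{equation}\label{eqn:chain}
\begin{split}
R\Gamma(\Gr,A)\otimes R\Gamma(\Gr,B)&\to R\Hom(P_X\star P_X,A\star B)\\
&\to R\Gamma(\Gr,A\star B),
\end{split}
\end{equation}
which is independent of a sufficiently large $X$ and induces $\fus$ on cohomology.
It is an isomorphism over a finite field, by Proposition \ref{prop:fus}.
Its source and target are perfect complexes whose formation commutes with extension of scalars.
By Nakayama's lemma it is an isomorphism over $\cO_L$ and its quotients, and hence over $L$ and $\Qlb$.

We claim that $(x\fus y)\fus z$ is a multiplicative $3$-fold cross product.
The class $1\fus1$ is the image of $1$ under the adjunction morphism $\Lambda_Y\to\Lambda_X\star\Lambda_X$ for large $Y$.
So $(1\fus1)\fus1=1$ by naturality.
The cup product on $\Gr^{(2)}$ is the cup product on $\Gr$ followed by the canonical morphism
\[
\mu\colon(A\star B)\otimes(A'\star B')\to(A\otimes A')\star(B\otimes B')
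\]
in $\cD_\Lambda$.
Likewise, the cup product on $\Gr^{(3)}$ is that on $\Gr^{(2)}$ followed by $\mu\star1$.
So multiplicativity follows from that of $\fus$, used twice, and from naturality for $\mu$.

The same applies to $x\fus(y\fus z)$.
By Proposition \ref{prop:unique}, the two have the same universal classes over $\ZZ_\ell$, and hence over every $\Lambda$.
The two composites in the associativity diagram for \eqref{eqn:chain} are evaluation at these classes, so the diagram commutes.
The unit axioms follow in the same way from the case $r=1$.

(ii) This is Proposition \ref{prop:unique} together with Corollary \ref{cor:perverse}.

(iii) By Corollary \ref{cor:perverse}, $\phi^{\Zhu}$ is the restriction of $\fus$ to $\Sat_{\Qlb}$.
By (i), for $A,B\in\Sat_{\ZZ_\ell}$ it therefore carries the lattice $F(A)\otimes F(B)$ onto $F(A\star B)$.
For every $\Lambda$, the resulting isomorphism for $A\otimes\Lambda$ and $B\otimes\Lambda$ is $\phi^{\FS}$, again by (i).
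Every object of $\Sat_\Lambda$ is a quotient of some $A\otimes\Lambda$ (\S\ref{ssc:satake}), so no other natural isomorphism has this property.
Finally, $F$ is faithful on $\Sat_\Lambda$, and in both constructions the commutativity constraint is the morphism that corresponds to the flip under $\phi$.
Thus $\phi$ determines the constraint and the Tannakian reconstruction.
\end{proof}

The next proposition shows that \eqref{eqn:good} is needed in part (ii).

\begin{prop}\label{prop:sharp}
Let $\ell$ be an odd torsion prime of $G$, and let $\Lambda=\ZZ/\ell^2$.
Then $\cD_\Lambda$ has a multiplicative cross product other than $\fus$.
For $G=\mathrm{PGL}_\ell$, it can be chosen to differ from $\fus$ on $\Sat_\Lambda$.
\end{prop}
\begin{proof}
Since $\ell$ is an odd torsion prime, $H^*(K,\FF_\ell)$ has an indecomposable element of some even degree $n>0$, see \cite{Bo}.
Dually, there is a nonzero primitive class $\overline a\in H_n(G_k,\FF_\ell)$.
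Let $a\in H_n(G_k,\Lambda)$ be its image under $\ell\colon\FF_\ell\to\Lambda$.
Then $a$ is primitive, and its exterior square is zero.
By \eqref{eqn:browder}, $\overline a$ is not a Bockstein, so $a\neq0$.

Pulling back along the action of $L^+G$ and taking the slant product with $a$ gives natural maps $H^i(A)\to H^{i-n}(A)$, written $x\mapsto a\cdot x$.
The group $G$ is not a torus, so $\Gr$ has Iwahori orbits of every dimension, and there is a class $\gamma\in H^n(\Gr,\Lambda)$ which is nonzero modulo $\ell$.
Put $\nu(x):=\gamma\cup(a\cdot x)$.
The two properties of $a$ give
\[
\nu(x\cup x')=\nu(x)\cup x'+x\cup\nu(x'),\qquad\nu(x)\cup\nu(x')=0.
\]
Also $\nu(1)=0$.
Hence $(x,y)\mapsto(x+\nu(x))\fus y$ is a multiplicative cross product.
Taking for $y$ the class $1$ of the unit object, we see that it differs from $\fus$ wherever $\nu\neq0$.

On $X$, the complex $P_X$ is constant, and $a\cdot\xi_X$ has stalk $\pm a$.
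So $\nu(\xi_X)$ has leading term $\pm\gamma\otimes a$ in \eqref{eqn:gr}, which is nonzero for large $X$.

For $G=\mathrm{PGL}_\ell$, take $n=2$.
The hyperplane class $x$ of the minuscule Schubert variety $\mathbb{P}^{\ell-1}$ pulls back along an orbit map to a generator of $H^2(G_k,\FF_\ell)$.
If we choose $\gamma$ to extend $x$, then $\nu(x)$ is a unit multiple of $\ell x\neq0$.
\end{proof}

\section{The commutativity constraints}\label{sec:braid}
\subsection{Preliminaries}
We identify $\Sat_\Lambda$ with $\Rep(\hG,\Lambda)$, where $\hG$ is split over $\ZZ$, with maximal torus $\hT$ and Chevalley root vectors $X_\alpha$.
A braiding has the form $\mathrm{flip}\circ R$, where $R_{V,W}$ is a natural $\hG$-linear automorphism of $V\otimes W$ satisfying
\begin{equation}\label{eqn:hex}
R_{U\otimes V,W}=R_{13}R_{23},\qquad R_{U,V\otimes W}=R_{13}R_{12}.
\end{equation}
We also call $R$ a braiding.
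Natural endomorphisms of the module $V\otimes W$ correspond to bilinear forms on $\cO(\hG_\Lambda)$, which we denote by the same letters.
So $R$ acts on all $\hG$-modules, free or not, and its scalars can be extended.
The $\hG$-linearity means that the form is invariant under conjugation, and \eqref{eqn:hex} reads
\[
R(xy,z)=\sum R(x,z_1)R(y,z_2),\qquad R(x,yz)=\sum R(x_1,z)R(x_2,y).
\]
By \S\ref{ssc:satake} and the universal property of Weyl modules, $R$ is normalized if and only if $R(v\otimes w)=v\otimes w$ whenever $v$ and $w$ are highest weight vectors.
It is enough to check this on Weyl modules.

Call a root $\alpha$ of $\hG$ \emph{special} if $\alpha^\vee\in2X_*(\hT)$.
Over a field, $d\alpha^\vee\neq0$ unless the characteristic is $2$ and $\alpha$ is special.
If $\alpha$ is special, then all $\langle\beta,\alpha^\vee\rangle$ are even, so $\alpha$ is a short root in a component of type $B_n$ with $n\geq1$.
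The halves of the coroots of the positive short roots of that component are then cocharacters dual to these roots.
So the component splits off as a direct factor $\mathrm{SO}_{2n+1}$ of $\hG$.
Thus the special roots form $m$ sets $\Phi_1,\dots,\Phi_m$, one for each factor $\mathrm{Sp}_{2n}$ of $G_{\overline E}$.

Let $\kappa$ be a perfect field.
If it has characteristic $2$, let $\hG_\kappa\to\hG'$ be the isogeny which is $\mathrm{SO}_{2n+1}\to\mathrm{Sp}_{2n}$ on these $m$ factors and the identity on the remaining factor.
Otherwise put $\hG':=\hG_\kappa$.
Let $N$ be the kernel.
The torus $\hT$ maps isomorphically onto a maximal torus of $\hG'$, and all coroots of $\hG'$ have nonzero differential.

In characteristic $2$, the roots of $\hG'$ are the non-special roots of $\hG$ and the doubles of the special roots.
The group $N$ is a product of copies of the Frobenius kernel of $\mathbb{G}_a$.
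The vectors $X_\alpha$ with $\alpha$ special form a basis of $\Lie N$; they commute and have square zero.
As a representation, $\Lie N$ is the sum of the standard representations of the $m$ symplectic groups.
Hence the invariants in $\Lie N\otimes\Lie N$ have the basis
\[
\Omega_i:=\sum_{\alpha\in\Phi_i}X_\alpha\otimes X_{-\alpha}\qquad(1\leq i\leq m).
\]

\subsection{Braidings over a field}
The unipotent part of the next lemma is close to \cite{Va}.
We include a proof.

\begin{lemm}\label{lemm:normal}
Every commutative normal subgroup scheme of $\hG_\kappa$ is contained in $Z(\hG_\kappa)\times N$.
\end{lemm}
\begin{proof}
We may assume that $\kappa$ is algebraically closed.
The subgroup is the product of a group of multiplicative type and a unipotent group.
Both are normalized by $\hG(\kappa)$, so both are normal.
The first is central, since $\hG$ is connected.

Let $U$ be the image of the second in $\hG'$.
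Since $\hG'$ is reductive, $U(\kappa)$ is finite, hence central, hence trivial.
The space $\Lie U$ is stable under $\hG'$ and meets $\Lie\hT$ trivially.
If it is nonzero, it contains a root space, for a root $\alpha$ say.
Applying the root subgroup of $-\alpha$ and taking the component of weight zero, we find that it contains $d\alpha^\vee(1)\neq0$.
This is a contradiction, so $U$ is trivial.
\end{proof}

In characteristic $2$, put
\begin{equation}\label{eqn:Rt}
R_t:=\prod_{i=1}^m\prod_{\alpha\in\Phi_i}(1+t_iX_\alpha\otimes X_{-\alpha})\qquad(t\in\kappa^m).
\end{equation}
In every characteristic, put $R_0:=1$.
A bicharacter of $\pi_1(G)=X^*(Z(\hG))$ acts on $V\otimes W$ through the central characters, and this action is a braiding.

\begin{prop}\label{prop:field}
The braidings of $\Rep(\hG,\kappa)$ are the products $\beta R_t$, where $\beta$ is a bicharacter of $\pi_1(G)$ and $t\in\kappa^m$ satisfies $2t=0$.
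Each $R_t$ is symmetric, and $\beta R_t$ is normalized if and only if $\beta=1$.
\end{prop}
\begin{proof}
We first describe the invariant bialgebra pairings on $\cO(N)$ in characteristic $2$.
This algebra is generated by its primitive elements, which form the dual of $\Lie N$.
So a pairing is determined by its restriction to them, which is an element of $\Lie N\otimes\Lie N$, and the pairing is invariant if and only if this element is.
The element $R_t$ satisfies \eqref{eqn:hex}, because the $X_\alpha$ are primitive, commute and have square zero.
It restricts to $\sum t_i\Omega_i$.
Hence the $R_t$ are exactly the invariant pairings on $\cO(N)$.

The element $R_t$ is invariant under the flip and has square $1$, so it is a symmetric braiding.
It is normalized, because one of $\pm\alpha$ is positive.
The last assertion follows, since every class in $\pi_1(G)$ contains a dominant weight.

Now let $R$ be any braiding.
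By \eqref{eqn:hex}, its left and right radicals in $\cO(\hG_\kappa)$ are Hopf ideals.
They are stable under conjugation, so they define normal subgroup schemes $A_1$ and $A_2$.
The pairing between $\cO(A_1)$ and $\cO(A_2)$ is nondegenerate, and both algebras are commutative.
Therefore both are cocommutative, that is, $A_1$ and $A_2$ are commutative.
By Lemma \ref{lemm:normal}, $R$ comes from a pairing on $\kappa[\pi_1(G)]\otimes\cO(N)$.

For $\chi\in\pi_1(G)$, the maps $R(\chi,-)$ and $R(-,\chi)$ are algebra homomorphisms to $\kappa$.
Since $N(\kappa)$ is trivial, they restrict to the counit on $\cO(N)$.
By \eqref{eqn:hex}, $R$ is then the product of a bicharacter and an invariant pairing on $\cO(N)$.
\end{proof}

\subsection{Braidings over a ring}
Let $T=(T_1,\dots,T_m)$ be variables.
We have
\[
\ZZ[T]/(2T_1,\dots,2T_m)=\ZZ\times_{\FF_2}\FF_2[T].
\]
Formula \eqref{eqn:Rt} defines a normalized symmetric braiding $R_T$ over $\FF_2[T]$, as we see by embedding this ring into a perfect field.
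It is trivial at $T=0$.
So it glues with the trivial braiding over $\ZZ$ to a bilinear form with values in the fiber product, which is again a normalized symmetric braiding.
By specialization, we obtain such a braiding $R_t$ over $\Lambda$ for every $t\in\Lambda^m$ with $2t=0$.
Put $c_t:=\mathrm{flip}\circ R_t$.

To recover $t$, fix $i$, and let $\alpha$ be the simple root in $\Phi_i$.
Put $e:=X_\alpha$ and $f:=X_{-\alpha}$, with $[e,f]=d\alpha^\vee(1)$.
Let $\lambda$ be the sum of the positive roots in $\Phi_i$.
It is dominant, and $\langle\lambda,\alpha^\vee\rangle=2$.
Let $W$ be the Weyl module and $V$ the dual Weyl module of highest weight $\lambda$, with highest weight generators $w\in W_\lambda$ and $v\in V_\lambda$.
Then $W_{\lambda-\alpha}$ has the basis $fw$, and $V_{\lambda-\alpha}$ has a basis $v'$, where
\[
efw=2w,\qquad ev'=v,\qquad fv=2v'.
\]

\begin{lemm}\label{lemm:t}
Let $R$ be a normalized braiding over $\Lambda$.
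Then
\begin{equation}\label{eqn:t}
R(v'\otimes w)=v'\otimes w+t_i(R)\,v\otimes fw
\end{equation}
for an element $t_i(R)\in\Lambda$ with $2t_i(R)=0$.
Moreover, $t_i(R_t)=t_i$.
\end{lemm}
\begin{proof}
Since $R$ preserves weights, we can write $R(v'\otimes w)=a\,v'\otimes w+b\,v\otimes fw$.
Applying $e$ gives $1=a+2b$.
So it suffices to show that $a=1$.

Let $M$ be the quotient of $V\otimes W$ by the submodule generated by $v\otimes w$.
Then $M_{2\lambda}=0$.
Since $f(v\otimes w)=2v'\otimes w+v\otimes fw$, the module $M_{2\lambda-\alpha}$ is free on the class $z$ of $v'\otimes w$.
The vector $z$ is a highest weight vector, so $R(z\otimes w)=z\otimes w$.
On the other hand, \eqref{eqn:hex} gives
\[
R_{V\otimes W,W}(v'\otimes w\otimes w)=a\,v'\otimes w\otimes w+b\,v\otimes w\otimes fw,
\]
and the image of this vector in $M\otimes W$ is $a\,z\otimes w$.
Hence $a=1$.

The last assertion can be checked over $\ZZ$, where it is trivial, and over $\FF_2[T]$.
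There it holds because $X_\gamma\otimes X_{-\gamma}$ kills $v'\otimes w$ for every root $\gamma\neq\alpha$.
\end{proof}

\begin{lemm}\label{lemm:deform}
Let $\Lambda$ be torsion.
Two normalized braidings $R,R'$ over $\Lambda$ with $t_i(R)=t_i(R')$ for all $i$ are equal.
\end{lemm}
\begin{proof}
Write $\Lambda=\cO_L/\varpi^n$, with residue field $\kappa$.
The case $n=1$ follows from Proposition \ref{prop:field} and Lemma \ref{lemm:t}.
Let $n\geq2$.
By induction, $R'=R(1+\varpi^{n-1}\theta)$, where $\theta$ is an invariant bilinear form on $\cO(\hG_\kappa)$.
It kills tensor products of highest weight vectors.
Let $\overline R$ be the reduction of $R$ modulo $\varpi$.
Then \eqref{eqn:hex} gives
\begin{equation}\label{eqn:theta}
\begin{split}
\theta_{U_1\otimes U_2,U_3}&=\overline R_{23}^{-1}\theta_{13}\overline R_{23}+\theta_{23},\\
\theta_{U_1,U_2\otimes U_3}&=\overline R_{12}^{-1}\theta_{13}\overline R_{12}+\theta_{12}.
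\end{split}
\end{equation}
By Proposition \ref{prop:field}, $\overline R$ comes from a pairing on $\cO(N)$.
So it acts trivially when one of the two factors is a representation of $\hG'$.

It follows from \eqref{eqn:theta} that the restriction of $\theta$ to $\cO(\hG_\kappa)\otimes\cO(\hG')$ is a derivation at the identity in each variable.
Thus it is an invariant element of $\Lie\hG_\kappa\otimes\Lie\hG'$.
Its component in $\Lie\hT\otimes\Lie\hT$ is zero, since it kills tensor products of highest weight vectors.
So it has the form $\sum_\gamma X_\gamma\otimes Y_{-\gamma}$, where $\gamma$ runs over the common roots of $\hG$ and $\hG'$, and $Y_{-\gamma}$ has weight $-\gamma$.
Apply the element of the root subgroup of $-\gamma$ with parameter $1$.
The component of weight $(0,-\gamma)$ of the result is $\pm d\gamma^\vee(1)\otimes Y_{-\gamma}$, and it vanishes by invariance.
For a common root we have $d\gamma^\vee\neq0$, so $Y_{-\gamma}=0$.

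Thus $\theta$ vanishes on $\cO(\hG_\kappa)\otimes\cO(\hG')$, and in the same way on $\cO(\hG')\otimes\cO(\hG_\kappa)$.
If $N$ is trivial, we are done.
Otherwise, \eqref{eqn:theta} now shows that
\[
\theta(gx,y)=\theta(x,yg)=g(1)\theta(x,y)\qquad\text{for }g\in\cO(\hG').
\]
So $\theta$ comes from a form on $\cO(N)$.
Since $N$ is commutative, the conjugations by $\overline R$ in \eqref{eqn:theta} are trivial.
Hence $\theta$ is an invariant element $\sum\theta_i\Omega_i$ of $\Lie N\otimes\Lie N$.
By \eqref{eqn:t} and the assumption, $0=\theta(v'\otimes w)=\theta_i\,v\otimes fw$ for each $i$.
Therefore $\theta=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:braid}}
\begin{proof}
For torsion $\Lambda$, part (i) follows from Lemmas \ref{lemm:t} and \ref{lemm:deform}.
For a field, parts (i) and (iii) follow from Proposition \ref{prop:field} and Lemma \ref{lemm:t}.
A braiding over $\cO_L$ becomes a bicharacter over $L$, and the values of this bicharacter are units because the braiding is invertible over $\cO_L$.
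This proves (i) and (iii) in the remaining case.

For (ii), suppose that $c_t$ extends to a natural transformation $c$ on $\cD_\Lambda$ compatible with shifts.
Fix $i$, and let $A,B\in\Sat_\Lambda$ correspond to the modules $V,W$ of Lemma \ref{lemm:t}.
They are supported on $X:=\Gr_{\leq\lambda}$, and they come from the Satake category of the $i$-th factor $\mathrm{Sp}_{2n}$.
This group has no torsion primes.
By Lemma \ref{lemm:formal}, the classes $v'\in F(A)$ and $w\in F(B)$ are equivariant for it, and hence for $G$.
So they are the images of $1$ under morphisms from $\Lambda_X$ to shifts of $A$ and $B$.

The space $X^{(2)}$ is connected, so $c$ acts on $H^0(\Lambda_X\star\Lambda_X)=\Lambda$ by a scalar.
By naturality, $c(v'\fus w)$ is a multiple of $w\fus v'$.
By Theorem \ref{thm:main}(i), this means that $R_t(v'\otimes w)$ is a multiple of $v'\otimes w$.
Now \eqref{eqn:t} gives $t_i=0$.
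\end{proof}

\begin{thebibliography}{AGLR}
\bibitem[ALRR]{ALRR} P.~N. Achar, J.~Louren\c{c}o, T.~Richarz and S.~Riche, \emph{A modular ramified geometric Satake equivalence}, arXiv:2403.10651.
\bibitem[AGLR]{AGLR} J.~Ansch\"utz, I.~Gleason, J.~Louren\c{c}o and T.~Richarz, \emph{On the $p$-adic theory of local models}, arXiv:2201.01234.
\bibitem[Ba1]{Ba1} K.~Bando, \emph{Relation between the two geometric Satake equivalences via nearby cycle}, arXiv:2203.12762.
\bibitem[Ba2]{Ba2} K.~Bando, \emph{Two monoidal structures on Satake category in mixed characteristic}, arXiv:2302.07376.
\bibitem[Ba3]{Ba3} K.~Bando, \emph{Derived Satake category and affine Hecke category in mixed characteristics}, arXiv:2310.16244.
\bibitem[Ba4]{Ba4} K.~Bando, \emph{Derived geometric Satake equivalence on the Beilinson--Drinfeld Grassmannian with one leg in mixed characteristic}, arXiv:2603.12542.
\bibitem[BC]{BC} S.~Bartling and R.~\c{C}ilo\u{g}lu, \emph{Parahoric motivic Hecke categories in equal and mixed characteristic}, arXiv:2609.05123.
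\bibitem[Bo]{Bo} A.~Borel, \emph{Topology of Lie groups and characteristic classes}, Bull. Amer. Math. Soc. \textbf{61} (1955), 397--432.
\bibitem[Br]{Br} W.~Browder, \emph{Torsion in $H$-spaces}, Ann. of Math. (2) \textbf{74} (1961), 24--51.
\bibitem[Da]{Da} A.~Davydov, \emph{Quasitriangular structures on cocommutative Hopf algebras}, arXiv:q-alg/9706007.
\bibitem[EG]{EG} P.~Etingof and S.~Gelaki, \emph{Invariant Hopf $2$-cocycles for affine algebraic groups}, Int. Math. Res. Not. (2020), no.~2, 344--366.
\bibitem[FS]{FS} L.~Fargues and P.~Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.
\bibitem[FP]{FP} E.~M. Friedlander and B.~Parshall, \emph{\'Etale cohomology of reductive groups}, in: Algebraic $K$-theory (Evanston 1980), Lecture Notes in Math. \textbf{854}, Springer, 1981.
\bibitem[vdH]{vdH} T.~van den Hove, \emph{The integral motivic Satake equivalence for ramified groups}, arXiv:2404.15694.
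\bibitem[Mc]{Mc} J.~McCleary, \emph{A user's guide to spectral sequences}, 2nd ed., Cambridge University Press, 2001.
\bibitem[NT]{NT} S.~Neshveyev and L.~Tuset, \emph{Autoequivalences of the tensor category of $U_q\mathfrak{g}$-modules}, arXiv:1012.4700.
\bibitem[Sch]{Sch} P.~Scholze, \emph{\'Etale cohomology of diamonds}, arXiv:1709.07343.
\bibitem[Va]{Va} A.~Vasiu, \emph{Normal, unipotent subgroup schemes of reductive groups}, C. R. Math. Acad. Sci. Paris \textbf{341} (2005), 79--84.
\bibitem[Yu]{Yu} J.~Yu, \emph{The integral geometric Satake equivalence in mixed characteristic}, arXiv:1903.11132.
\bibitem[Zhu]{Zhu} X.~Zhu, \emph{Affine Grassmannians and the geometric Satake in mixed characteristic}, Ann. of Math. (2) \textbf{185} (2017), 403--492.
\end{thebibliography}
\end{document}
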